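# A proof of the Yan–Zheng conjecture on real Kähler submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Yan and Zheng that a real Kähler submanifold of Euclidean space with codimension $p\le 11$ and rank greater than $p$ has Kähler extensions on an open dense set. We give complete counterexamples in every codimension $p\ge 12$. We also show that the largest rank of a non-extendable minimal real Kähler submanifold of codimension $p$ is $p^{3/2}/6+O(p)$.

## 1. Introduction

A *real Kähler submanifold* is a smooth isometric immersion $f\colon M^{2n}\to\mathbb R^{2n+p}$ of a Kähler manifold. Its *rank* $r$ at a point is the complex codimension of the largest complex subspace in the kernel of the second fundamental form. Thus the index of complex relative nullity is $2n-2r$. A *Kähler extension* of $f$ is a real Kähler submanifold $\hat f\colon \hat M^{2m}\to\mathbb R^{2n+p}$ with $m>n$, together with a holomorphic embedding $M\subset\hat M$ such that $\hat f|_M=f$. Codimension zero is allowed for $\hat f$.

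Yan and Zheng [YZ] conjectured that if $p\le 11$ and $r>p$, then $f$ extends on each component of an open dense set. The cases $p=2,3,4$ are due to Dajczer [D], Dajczer–Gromoll [DG] and Yan–Zheng. The best previous results are those of Chion and Dajczer [CD2]; see also [CG]. They prove:

- the conjecture for $p\le 6$;
- for $7\le p\le 9$, that $f$ either extends or is complex ruled;
- for $7\le p\le 11$, that $f$ extends under additional hypotheses on the second fundamental form.

They suggested that ruled counterexamples may exist for $p\ge7$ [CD1, CD2]. For $p\geq 12$, counterexamples were known only to the underlying pointwise lemma [CCD].

**Theorem A.** *Let $f\colon M^{2n}\to\mathbb R^{2n+p}$ be a real Kähler submanifold with $p\le 11$ and $r>p$ everywhere. Then $f$ has a Kähler extension on each connected component of an open dense subset of $M$. If $f$ is minimal, the extensions can be chosen minimal.*

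Call $f$ *non-extendable* if no restriction to an open set has a Kähler extension.

**Theorem B.** *For every $p\ge 12$ there is a complete, minimal, non-extendable real Kähler submanifold of codimension $p$ and constant rank $p+1$.*

The example with $p=12$ also shows that the holomorphicity theorem of [CCD] fails in codimension $12$, which answers a question posed there.

**Theorem C.** *The largest rank of a minimal non-extendable real Kähler submanifold of codimension $p$ is $\frac16p^{3/2}+O(p)$.*

The proof of Theorem A has two main ingredients. First, we regard second fundamental forms as representations of a Kronecker quiver and use their Harder–Narasimhan filtrations in place of the usual case analysis of flat bilinear forms. Second, we extend the ruled submanifolds by solving a nonlinear Cauchy problem. Earlier proofs attach affine subspaces to $M$, as we also do in Section 5.

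The model for the Cauchy problem is the real part of $(x_1g(u_1),\dots,x_5g(u_5))$ on the hypersurface $\sum u_i=0$, where $g\colon\mathbb C\to\mathbb C^5$ satisfies $\langle g(u),g(v)\rangle=(u-v)^4$. It is ruled, with $p=7$ and $r=8$, and it is extended by dropping the equation $\sum u_i=0$.

## 2. Preliminaries

We pass to smaller open sets without comment, so that all bundles have constant rank. The rank of a bundle is denoted by $\dim$.

### 2.1. Isotropic bundles

Let $N=2n+p$, and extend the Euclidean product complex bilinearly to $\mathbb C^N$. Identify the complexified tangent bundle with $\mathcal V=T\oplus\bar T\subset\mathbb C^N$, where $T=T^{1,0}M$. Write $\partial_X$ for the ordinary derivative. For a subbundle $S\subset\mathbb C^N$, let $dS$ be the span of the sections of $S$ and their derivatives, and put
$$\mathcal N(S)=\{\nu\in S:\ \partial_X\nu\in S\text{ for all }X\}.$$
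Then $r=\dim T/\Delta$, where $\Delta=\mathcal N(T)$.

The Kähler condition says that $dT\perp T$. Whenever $dS\perp S$, differentiating $\langle d\lambda,\mu\rangle=0$ gives the *flatness* identity
$$\langle\partial_X\lambda,\partial_Y\mu\rangle=\langle\partial_Y\lambda,\partial_X\mu\rangle\qquad(\lambda,\mu\in S).\tag{1}$$
Put $T_2=dT$ and $T_1=\mathcal N(T_2)$. A section of $T_1$ and its derivatives are orthogonal to $T$, so the section is orthogonal to $T_2$. Thus $T\subset T_1\subset T_2$ and $dT_1=T_2\perp T_1$. In particular (1) holds on $T_1$.

Let $\omega=\partial f$ and $\sigma=d\omega$. The form $\sigma$ has type $(1,1)$, and $H(\bar X,Y)=\sigma(\bar X,Y)$ is the $(1,1)$-part of the second fundamental form. The immersion is minimal exactly when $\sigma=0$ [YZ, §2].

**Lemma 1.** *Let $\hat M\supset M$ have dimension $2m>2n$. Let $\hat\omega$ be a $\mathbb C^N$-valued $1$-form on $\hat M$ that restricts to $\omega$, has closed real part, and is injective on real tangent vectors. Suppose that at each point its values span an isotropic complex space $\hat T$ of dimension at most $m$, orthogonal to the values of $d\hat\omega$. Then $f$ locally has a Kähler extension, which is minimal if $d\hat\omega=0$.*

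*Proof.* An isotropic space meets its conjugate trivially. So a primitive of $2\operatorname{Re}\hat\omega$ is an immersion with complexified tangent bundle $\hat T\oplus\bar{\hat T}$. The tensor $\langle\partial_X(\hat\omega Y),\hat\omega Z\rangle$ is symmetric in $X,Y$ and skew in $Y,Z$, hence zero. Therefore the orthogonal almost complex structure defined by $\hat T$ is parallel. ∎

### 2.2. Modules

A *module* is a bilinear map $\mathcal V\times B\to E$, written $(X,s)\mapsto Xs$. We write $\mathcal VB$ for the span of its values and usually denote the module by $B$. A subspace $B'\subset B$ gives a quotient module $(B/B',\mathcal VB/\mathcal VB')$. A *morphism* is a pair of linear maps $(\varphi_0,\varphi_1)$, defined on $B$ and $\mathcal VB$, with $\varphi_1(Xs)=X\varphi_0(s)$.

For $c>0$, we call $B$

- *$c$-thin* if $\dim B'\le c\dim\mathcal VB'$ for every $B'\subset B$;
- *$c$-steep* if every morphism from $B$ with $\varphi_1\neq0$ has $\operatorname{rk}\varphi_0>c\operatorname{rk}\varphi_1$.

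We omit $c$ when $c=1$. Images, extensions and sums of $c$-steep modules are $c$-steep. Every morphism from a $c$-steep module to a $c$-thin module is zero.

A smallest subspace maximizing $\dim B'-c\dim\mathcal VB'$ is $c$-steep and has $c$-thin quotient. It is therefore the largest $c$-steep subspace, and we denote it by $B_{>c}$. These subspaces form the Harder–Narasimhan filtration.

Suppose a bundle of modules carries derivations $\delta$ along a vector field $X$ with
$$\delta(Ys)=[X,Y]s+Y\delta s.\tag{2}$$
Then $\delta$ preserves $B_{>c}$, because it induces a morphism $B_{>c}\to B/B_{>c}$.

**Lemma 2.**

(a) *If $B$ is steep and $g$ is a bilinear form on $\mathcal VB$ with $g(Xs,Ys')$ symmetric in $X,Y$, then $g=0$.*

*In (b) and (c), let $(B,E)$ and $(E,E')$ be modules with $XYs=YXs$.*

(b) *If $B$ is $c$-steep, so is $\mathcal VB$. If $E$ is thin, so is $B$ modulo its kernel $\{s:\mathcal Vs=0\}$.*

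(c) *Let $B$ be $c$-steep and $E'=\mathbb C$. If the forms $q_s(X,Y)=XYs$ span a space of dimension $k>0$, then $cm<k\le\binom{m+1}2$ for some $m\le\dim\mathcal VB$.*

*Proof.* (a) Fix $Y$. The maps $\varphi_0(s)=g(Ys,\cdot)$ and $\varphi_1(\eta)=g(\eta,Y\cdot)$ form a morphism to the dual module $((\mathcal VB)^*,B^*)$. So does $(\varphi_1^t,\varphi_0^t)$. If $\varphi_1\ne0$, we get $\operatorname{rk}\varphi_0>\operatorname{rk}\varphi_1>\operatorname{rk}\varphi_0$.

(b) Each $Y$ gives a morphism $B\to\mathcal VB$, and their images span. For the second statement apply this to $B_{>1}$.

(c) Let $W\subset\mathcal V^*$ be the image of $\mathcal VB$, and let $m=\dim W$. Then $s\mapsto q_s$ is part of a morphism to $(\operatorname{Sym}^2W,W)$ with ranks $k$ and $m$. ∎

A *syzygy* of $B$ will mean a homogeneous polynomial map $\kappa\colon\mathcal V\to B$ **of degree at most two** with $X\kappa(X)\equiv0$. Derivations as in (2) preserve the span of the values of all syzygies. This span, like thinness and steepness, is unchanged if we discard directions in $\mathcal V$ that act trivially.

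We use Macaulay's theorem (see [St]) in the following form. *A space of cubic forms whose first partials span at most $e$ dimensions has dimension at most $e^{\langle2\rangle}$.* Here $e^{\langle2\rangle}=0,1,2,4,5,7$ for $e=0,\dots,5$, and $\binom{k+1}2^{\langle 2\rangle}=\binom{k+2}3$.

## 3. The $(1,1)$-part of the second fundamental form

This section is vacuous for minimal $f$.

Let $N_H$ be the span of the values of $H$. It is invariant under conjugation, hence nondegenerate. Put
$$h=\dim N_H,\qquad\mathcal E=N_H^\perp,\qquad G=\mathcal N(\mathcal E),\qquad D=T\cap G .$$
For $\zeta\in\mathcal E$ write $\partial_X\zeta=\nabla_X\zeta+\beta(X,\zeta)$ according to $\mathbb C^N=\mathcal E\oplus N_H$. By (1), $D$ is the kernel of $H$ in $T$. So $D\oplus\bar D=\ker\sigma$ is integrable.

The first assertion of the next lemma goes back to Florit, Hui and Zheng [FHZ].

**Lemma 3.** *We have $\dim T/D\le h$. There is a decomposition $T/D=\bigoplus V_a$ into "blocks" with the following properties.*

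- *$H(\bar V_a,V_c)=0$ for $a\ne c$, and the spans $N_a$ of $H(\bar V_a,V_a)$ are mutually orthogonal.*
- *The linear maps $b\colon\bar V_a\to V_a$ with $H(\bar X,b\bar Y)$ symmetric are the multiples of one map $b_a$, which is zero or invertible.*

*Proof.* Let $e_i$ be a basis of $T$. By (1),
$$\gamma(X,Y)=\sum_i\langle H(\bar X,Y),H(\bar e_i,e_i)\rangle=\sum_i\langle H(\bar e_i,Y),\overline{H(\bar e_i,X)}\rangle$$
is a positive definite Hermitian form on $T/D$. Regard $H$ as a module over $\bar T$. If $s$ lies in a steep subspace, then the real vector $H(\bar s,s)$ is null by Lemma 2(a), so $\gamma(s,s)=0$. Hence $T/D$ is thin, and $\dim T/D\le h$.

Let $\mathcal C$ consist of the $A\in\operatorname{End}(T/D)$ for which some $A^*$ satisfies $H(\bar X,AY)=H(\overline{A^*X},Y)$. This is an algebra closed under $\gamma$-adjoints. By (1), any $A\in\mathcal C$ can be moved from $Y$ to $W$ in $\langle H(\bar X,Y),H(\bar Z,W)\rangle$. Applying this to $A$, $A'$ and $AA'$ shows that $\mathcal C$ is commutative. So $\mathcal C$ is spanned by mutually orthogonal projections. Let $V_a$ be their images. Then $H(\bar V_a,V_c)=0$, and (1) gives $N_a\perp N_c$.

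View two maps $b,b'$ as in the statement as antilinear maps of $V_a$. Then $H(\bar X,bb'Y)=H(\overline{b'Y},bX)=H(\overline{b'bX},Y)$. So $bb'$ belongs to $\mathcal C$ and is a scalar on $V_a$. Also $\gamma(X,b^2X)=\gamma(bX,bX)$. Thus a nonzero $b$ is invertible, and $b'$ is proportional to it. ∎

Let $T^a\subset T$ be the preimage of $V_a$, and let $\mathcal V^a=T^a\oplus\bar T^a$. Let $\beta_a$ be the $N_a$-component of $\beta$, and put $G_a=\{\zeta\in\mathcal E:\beta_a(\cdot,\zeta)=0\}$. Differentiating $\langle\zeta,\sigma\rangle=0$ gives $\langle\beta(\cdot,\zeta)\wedge\sigma\rangle=0$. Together with the symmetry of the second fundamental form, this yields
$$\beta(\ker\sigma,\cdot)=0,\qquad\beta(\mathcal V^a,\cdot)\subset N_a,\qquad T^c\subset G_a\quad(c\ne a).\tag{3}$$
For a section $\nu$ of $G$, commuting derivatives gives
$$\beta(X,\partial_Y\nu)=\beta(Y,\partial_X\nu),\tag{4}$$
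$$\nabla_Y\partial_X\nu=\nabla_X\partial_Y\nu-\partial_{[X,Y]}\nu.\tag{5}$$
By (4), $\partial_Y\nu\in G_a$ for $Y\in\mathcal V^c$ with $c\ne a$, and $G$ is constant along $\ker\sigma$.

The curvature $R$ of $\nabla$ is given by the Gauss equation in terms of $\beta$. Hence
$$R(\ker\sigma,\cdot)=0,\qquad R(\mathcal V^a,\mathcal V^c)=0\quad(c\neq a),\qquad R(\mathcal V^a,\cdot)G_a=0.\tag{6}$$

## 4. A candidate for the tangent bundle of the extension

In Sections 4–7 we assume $p\le11$. Call a bundle $S$ *tame* if
$$T\subset S\subset T_1,\qquad S\subset T+G,\qquad\nabla_{\bar T}S\subset S .$$
The bundle $T$ is tame, and sums of tame bundles are tame. Choose a tame $S$ of the largest rank occurring over any open set. It contains every tame bundle. Put
$$u=\dim S/T,\qquad S_0=S\cap G,\qquad\mathcal N=\mathcal N(S)\subset S_0 .$$
We regard $S_0$ as a module by $Xs=\partial_Xs \bmod S$. Its kernel is $\mathcal N$, and $\bar T$ acts trivially.

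For $s\in S_0$ and $X\in\bar T^a$, (4) and Lemma 3 show that the class of $\partial_Xs$ in $S/S_0=T/D$ is $z_a(s)b_aX$, where $z_a$ is a linear form on $S_0$. We take $z_a=0$ if $b_a=0$. The block $a$ is *active* for a subbundle of $S_0$ if $z_a$ does not vanish on it.

Let $B=(S_0)_{>2}$. The aim of this section is to show that $B=\mathcal N$.

**Lemma 4.** $dB\subset T_1$.

*Proof.* Let $e=\dim\mathcal VB$. By (1) and Lemma 2(a), $\mathcal VB$ is isotropic in $S^\perp/S$, so $u+e\le5$. For a section $\zeta$ of $T_2^\perp$ put $q_s(X,Y)=\langle\zeta,\partial_X\partial_Ys\rangle$. We must show that these forms vanish for $s\in B$. If they do not, Lemma 2(c) shows that $e\ge4$ and that they span at least $9$ dimensions.

They vanish for $Y\in\bar T$. For $s\in B\cap T$ and $X,Y\in T$, commuting derivatives gives
$$q_s(X,Y)=-\langle\partial_s\zeta,\partial_XY\rangle .$$
If $\zeta\in T$, then $\partial_s\zeta\equiv\partial_\zeta s \bmod T$. So the forms $q_s$, $s\in B$, span at most $u+e\le5$ dimensions and therefore vanish. This says that $dB\perp T_2$, whence $\dim T_2/S\le p-2u-e$.

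For general $\zeta$ we have $\partial_s\zeta\perp S$. So the span has dimension at most $u+\dim T_2/S\le 11-e$. This is less than $9$ when $e\ge4$. ∎

The same forms $q_s$ and Lemma 2(c) give the following fact.

> **(7)** Let $T\subset S'\subset T_1$ and $B'\subset S'$. If $B'$ is $\frac32$-steep as a module modulo $S'$, and $\dim\mathcal VB'\le2$, then $dB'\subset T_1$.

**Lemma 5.** *Let $a$ be active for $B$.*

(a) $T_1\subset T^a+G_a$.

(b) *If $X\in\mathcal V^a$ and $\nabla_XT\subset T_1$, then $\nabla_XT_1\subset T_1$. The same implication always holds for $X\in\ker\sigma$.*

*Proof.* We first show that $V_a$ is spanned by classes of sections $W$ of $S$ with
$$\nabla W\subset T_1\cap(S+dS_0).\tag{8}$$
Fix a field $X\in\bar T^a$, and put $S'=S+dB\subset T_1$. By (5), $(\partial_X,\nabla_X)$ induces a morphism from $B$ to the module $(S/B,\mathcal E/S')$ defined by $\nabla$.

Since $B$ is $2$-steep, its hyperplane $B_a=B\cap\ker z_a$ is $\frac32$-steep and satisfies $\mathcal VB_a=\mathcal VB$. Hence $B'=B+\partial_XB_a\subset S_0$ is $\frac32$-steep modulo $S'$, and
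$$S+dB'=S'+\nabla_XS'.$$
Let $e'=\dim(S+dB')/S'$. Then $e'\le e$. As $B'$ is steep modulo $S$, Lemma 2(a) gives $e+e'\le5$. So $e'\le2$, and (7) gives $dB'\subset T_1$. Therefore every $W=\partial_Xs$ with $s\in B$ satisfies (8). These classes span $V_a$ as $X$ varies, because $b_a$ is invertible.

(a) For $\zeta\in\mathcal E$, let $\pi(\zeta)$ be the restriction of $\beta_a(\cdot,\zeta)$ to $\bar T^a$, taken modulo the restrictions arising from $\zeta\in T$. Thus $\pi(S)=0$. We claim that $\pi$ vanishes on $T_2\cap\mathcal E=T+\nabla T$.

For $s\in S_0$, (4) shows that $\pi(\partial_Ys)=z_a(s)\pi_Y$, with $\pi_Y$ independent of $s$. So $(z_a,\pi)$ is a morphism from $B$ whose first component has rank one. Steepness gives $\pi_Y=0$. Hence $\pi(dS_0)=0$, and (8) gives $\pi(\nabla T^a)=0$.

By symmetry, it remains to treat $\nabla_YZ$ with $Z\in T^c$, $Y\in\mathcal V^{c'}$ and $c,c'\ne a$. Let $X\in\bar T^a$. Then $\partial_XZ\in T$, so by (3) the $N_a$-component of $\partial_X\partial_YZ=\partial_Y\partial_XZ+\partial_{[X,Y]}Z$ vanishes. That is,
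$$\beta_a(X,\nabla_YZ)=-(\partial_X\xi)_{N_a},\qquad\xi=\beta(Y,Z)\in N_{c'}.$$
So $\pi(\nabla_YZ)$ is a linear function of $\xi$. It vanishes for $Y\in\bar T^{c'}$, since then $\nabla_YZ\in T$, and the corresponding $\xi$ span $N_{c'}$. This proves the claim.

Now let $\lambda\in T_1$. After subtracting an element of $T^a$, we may assume $\beta_a(\bar T,\lambda)=0$. For $W$ as above and $X\in\bar T$, (1) and (8) give
$$\langle H(X,W'),\beta_a(Y,\lambda)\rangle=\langle\beta_a(Y,W),\beta_a(X,\lambda)\rangle=0,$$
where $W'\in V_a$ is the class of $W$. Hence $\lambda\in G_a$.

(b) By (a), every $\lambda\in T_1$ is congruent modulo $G_a$ to a section satisfying (8). So (6) gives $R(X,\cdot)T_1\subset T_2$. This also holds for $X\in\ker\sigma$. Commuting $\nabla_X$ with $\nabla_Y$ on $T$ now shows that $\nabla_X$ preserves $T_2\cap\mathcal E$. Commuting them on $T_1$ shows that it preserves $T_1$. ∎

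For a set $I$ of blocks put $F=D+\sum_{c\notin I}T^c$. Call a bundle $L$ *$\bar F$-invariant* if $\partial_{\bar F}L\subset L$.

**Lemma 6.** *Let $I$ consist of blocks active for $B$.*

(a) *An $\bar F$-invariant bundle $L\subset T_1$ lies in $S$, and in $G_c$ for every $c\notin I$.*

(b) *Let $\mathcal B$ be a sum of subbundles of $D$ and of the $T^a$, $a\in I$. If $\mathcal B$ is $\bar F$-invariant and $\nabla\mathcal B\subset S$, then $\nabla_{\mathcal B}S\subset S$.*

*Proof.* Call $S'\supset S$ *$F$-tame* if it satisfies the definition of tameness with $\bar F$ in place of $\bar T$. Let $\mathcal B$ be as in (b), and put $\mathcal Y=\mathcal B\oplus\bar T$. If $S'$ is $F$-tame, so is $S'+\nabla_{\mathcal Y}S'$:

- It lies in $T_1$ by Lemma 5(b).
- It is stable under $\nabla_{\bar F}$ by (6), since $[\bar F,\mathcal Y]\subset\mathcal Y$.
- It lies in $T+G$. Indeed $\nabla_{\mathcal Y}T\subset S$. For $\nu\in S'\cap G$ and $Y\in\mathcal Y\cap\mathcal V^a$ with $a\in I$, (4) and Lemma 5(a) give $\partial_Y\nu\in T^a+G$. For $Y\in D$ we have $\partial_Y\nu\in G$.

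Iterating with $\mathcal B=0$ shows that every $F$-tame bundle lies in a tame bundle, and so equals $S$. This proves (b).

For (a), let $\lambda\in L$, $X\in\bar T^c$ with $c\notin I$, and $Z\in T$. By (1),
$$\langle\beta(Y,\lambda),H(X,Z)\rangle=\langle\partial_X\lambda,\partial_YZ\rangle=0 .$$
So $L\subset G_c$. By Lemma 5(a), $S+L$ is $F$-tame. ∎

Take for $I$ all the blocks active for $B$. For $X\in\bar F$, (5) gives a morphism $\partial_X\colon B\to S_0/B$, which must vanish. Thus $B$, and with it $dB$, is $\bar F$-invariant. Lemmas 4 and 6(a) give $dB\subset S$. We conclude:

> $B=\mathcal N$, that is, **$S_0/\mathcal N$ is $2$-thin**.

## 5. Ruled extensions

In this section and in Section 7, suppose that no open subset of $M$ has a Kähler extension. If $f$ is minimal, suppose only that there is no minimal one.

Let $P=\mathcal N\cap T$. From now on $I$ is the set of blocks active for $P$, and $F$ is the corresponding bundle. Put
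$$\mathcal B=P+\partial_{\bar T}P\subset T,\qquad\mathcal Y=\mathcal B\oplus\bar T .$$
By (5), $\nabla\mathcal B\subset S$, so $\mathcal B\cap G=P$. It follows that $P$, $\mathcal B$ and $dP$ are $\bar F$-invariant. Lemma 6(b) gives $\nabla_{\mathcal Y}S\subset S$. The image of $\mathcal B$ in $T/D$ is $\bigoplus_{a\in I}V_a$, so $\mathcal V=\mathcal Y+F$.

Let $S^\sharp$ be the largest $\bar F$-invariant subbundle of $T_1$, and let $S_0^\sharp=S^\sharp\cap G$. By Lemma 6(a),
$$dP\subset S^\sharp\subset S,\qquad S^\sharp=\mathcal B+S_0^\sharp .$$
By (4), $S_0^\sharp$ is $\bar F$-invariant. So is $S_0^\sharp+\partial_{\mathcal Y}S_0^\sharp$, and hence $\partial_{\mathcal Y}S_0^\sharp\subset S^\sharp$.

**Lemma 7.**

(a) *If $S\neq T$, then $S\ne T+\mathcal N$.*

(b) *$\mathcal N\cap S^\sharp=P$, and $\partial_{\mathcal Y}P\subset\mathcal B$. In particular $\partial_PP\subset P$.*

(c) *Suppose that $P\subset A\subset S_0^\sharp$, that $\partial_{\mathcal Y}A\subset A+\mathcal B$, and that $\mathcal VA$ is isotropic. Then $A\subset T$.*

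*Proof.* Given $P\subset A\subset S_0$ with $\mathcal VA$ isotropic, choose a complement $C$ of $P$ in $A$, of rank $k$. On the total space of $C$ put $\hat\omega=\omega+d\tau$, where $\tau\colon C\to\mathbb C^N$ is the tautological map. Then $d\hat\omega=\sigma$, and $\hat\omega$ takes values in the isotropic bundle $S+dA\subset\mathcal E$.

(a) If $S=T+\mathcal N\ne T$, take $A=\mathcal N$ and apply Lemma 1 near the zero section.

(b) Take $A=\mathcal N\cap S^\sharp$. By (5), $\nabla(\partial_{\mathcal Y}A)\subset S$. Since $\partial_{\mathcal Y}A\subset\mathcal B+S_0^\sharp$, we get $\partial_{\mathcal Y}A\subset A+\mathcal B$. The vectors tangent to $C$ that project into $\mathcal Y$ have codimension $n-\dim\mathcal B$, and $\hat\omega$ maps them into $A+\mathcal B=C\oplus\mathcal B$. So $\hat\omega$ has complex rank at most $n+k$. As $C\cap T=0$, Lemma 1 forces $k=0$.

(c) We first show that $L=\mathcal B+\partial_{\mathcal Y}\mathcal B$ satisfies $L\cap\mathcal E=\mathcal B$. The bundle $L$ is $\bar F$-invariant and lies in $S+\sum_{a\in I}N_a$. By (3), $L\cap\mathcal E$ is also $\bar F$-invariant, so it lies in $S^\sharp$.

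For $X\in\mathcal Y$ and $W\in\mathcal B$ we have $\nabla_Y\nabla_XW\in S$. This is clear for $Y\in\mathcal Y$, and for $Y\in F$ it follows from $R(Y,X)W=0$. So $L\cap\mathcal E\subset\mathcal B+(\mathcal N\cap S^\sharp)=\mathcal B$.

Now $\omega[X,X']=\partial_X(\omega X')-\partial_{X'}(\omega X)-\sigma(X,X')$. So for $X,X'\in\mathcal Y$, the tensor $[X,X'] \bmod\mathcal Y$ vanishes wherever $\sigma(X,X')=0$.

Let $\mathcal K$ consist of the complex tangent vectors of $C$ that project into $\mathcal Y$ and are killed by $\hat\omega$. Near the zero section, $\hat\omega$ maps the vectors projecting into $\mathcal Y$ onto $C\oplus\mathcal B$. So $\mathcal K$ has rank $n+k$. Along the zero section it is spanned by $\bar T$ and the vertical $(0,1)$-vectors. Hence it defines an almost complex structure nearby.

For sections $X,X'$ of $\mathcal K$, the vector $\hat\omega[X,X']=-\sigma(X,X')$ lies in $\mathcal E\cap N_H=0$. By the preceding observation, $[X,X']\in\mathcal K$. By the Newlander–Nirenberg theorem we obtain a complex manifold, in which $M$ is a complex submanifold and $\hat\omega$ has type $(1,0)$. If $C\not\subset T$, choose an $(n+1)$-dimensional complex submanifold containing a piece of $M$ on which $\hat\omega$ is injective. Lemma 1 gives an extension, a contradiction. ∎

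## 6. Extension by a Cauchy problem

**Lemma 8.** *Let $(B,E)$ be a module over $V$ with no nonzero syzygy. Let $\ell_i\in V^*$ span at least three dimensions. Suppose linear maps $\kappa_{ik}=-\kappa_{ki}\colon V\to B$ and $\epsilon_i\colon V\to E$ satisfy*
$$X\kappa_{ik}(X)=\ell_k(X)\epsilon_i(X)-\ell_i(X)\epsilon_k(X).$$
*Then there are $v_i\in B$ and $\mu\in E$ with $\kappa_{ik}=\ell_kv_i-\ell_iv_k$ and $\epsilon_i(X)=Xv_i+\ell_i(X)\mu$.*

*Proof.* The cyclic sum of $\ell_j\kappa_{ik}$ is a syzygy, hence zero. The Koszul cochain complex of the $\ell_i$ is exact in degrees one and two. Exactness in degree two gives the $v_i$. Exactness in degree one, applied to $\epsilon_i(X)-Xv_i$, gives $\mu$. ∎

In the next proposition $S$ is any tame bundle, not necessarily the largest. We define $F$ from the blocks active for $P$, and $S_0^\sharp$ is the largest $\bar F$-invariant subbundle of $S_0$.

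**Proposition 9.** *Let $S$ be tame of rank $n+1$. Suppose that $P=\mathcal N(S)$ lies in $T$ and that $\partial_PP\subset P$. Choose $\ell\colon S\to\mathbb C$ with kernel $T$, and put $\ell_s(X)=\ell(\partial_Xs)$ for $s\in P$. Assume that:*

(i) *the $\ell_s$ span at least four dimensions, and their restrictions to $D$ span at least two;*

(ii) *$S_0/P$ is $2$-thin, and $S_0^\sharp/P$ has no nonzero syzygy.*

*Then $f$ has a Kähler extension on some open set, minimal if $f$ is.*

*Proof.* Since $S=T+dP$, the directions $P\oplus\bar T$ act trivially on $S_0/P$. As in Section 5, $P$ is $\bar F$-invariant.

**The system.** Although $f$ is only smooth, $\omega$ and $P$ are holomorphic along the leaves of $\ker\sigma$. We use a system that differentiates only along these leaves.

Choose foliation coordinates that are holomorphic on the leaves, with some leafwise coordinate fields spanning a complement $V_D$ of $P$ in $D$. Adding a complement of $D$ in each $T^a$ gives a complement $V$ of $P$ in $T$. By (i), there are a leafwise holomorphic frame $s_1,s_2,\dots$ of $P$ and constant fields $Z_1,Z_2\in V_D$ with $\ell_{s_i}(Z_k)=\delta_{ik}$ at a base point $x_0$. Normalize $\ell$ by $\ell_{s_1}(Z_1)\equiv1$, and fix a complement $\Pi$ of $S_0(x_0)$ in $\mathbb C^N$.

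The unknowns are $\mathbb C^N$-valued functions $\Psi(x,t)$ and $s_i(x,t)$, for $t\in\mathbb C$, with initial values $0$ and $s_i(x)$. Put $\hat\omega=\omega+d\Psi$ and $\hat P=\operatorname{span}(s_i)$. For $Z\in V_D$, define $c_i(Z)\in V_D\oplus\mathbb C\partial_t$ by
$$\partial_Zs_i\equiv\hat\omega(c_i(Z))\mod\hat P+\Pi .$$
The system is
$$\partial_t\Psi=\partial_{Z_1}s_1,\qquad\partial_ts_i=\partial_{c_i(Z_1)}s_1\quad(i\ge2),\qquad\partial_{c_2(Z_2)}s_1=\partial_{c_1(Z_2)}s_2.\tag{9}$$
The first equation expresses $\hat\omega(\partial_t)$ by leafwise derivatives and gives $c_1(Z_1)=\partial_t$. At the base point, $dt(c_i(Z_k))=\delta_{ik}$. So (9) can be solved for the $t$-derivatives, as holomorphic functions of the leafwise first jets.

The Cauchy–Kovalevskaya theorem gives a solution that is holomorphic in $t$. It depends holomorphically on the initial data, hence smoothly on the leaf. The $t$-derivatives are linear combinations of leafwise derivatives of the $s_i$, and $G$ is constant on leaves. So $\Psi$ and the $s_i$ take values in $G$.

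Put
$$\hat V=V\oplus\mathbb C\partial_t,\qquad\hat S=\hat\omega(\hat V)\oplus\hat P\subset\mathcal E .$$
This bundle has rank $n+1$ and equals $S$ at $t=0$. For $s=\sum a_is_i$ write $y_s=\sum a_i\,ds_i$. For $\zeta\in\hat S$ write $\phi(X,\zeta)=\partial_X\zeta \bmod\hat S$. Let $G'=\{\nu\in G:\partial_{\bar F}\nu\subset G\}$. We prove the following by induction on $m$.

> $(*_m)$ Modulo $t^m$, the forms $\hat\omega$ and $y_s$ take values in $\hat S$, and $\Psi,s_i\in G'$.

By (9), it is enough to check the values of the forms on $\mathcal V$. The statement holds for $m=1$. Assume $(*_m)$, and write $\hat\omega\equiv-t^m\epsilon/m$ and $y_s\equiv-t^m\epsilon_s/m$ modulo $\hat S$. Exterior differentiation gives, modulo $t^m$,
$$\phi(X,\hat\omega Y)-\phi(Y,\hat\omega X)=\sigma(X,Y)+t^{m-1}(dt\wedge\epsilon)(X,Y),\tag{10}$$
$$\phi(X,y_sY)-\phi(Y,y_sX)=t^{m-1}(dt\wedge\epsilon_s)(X,Y).\tag{11}$$
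Here $\epsilon$ and $\epsilon_s$ matter only at $t=0$, as $\mathcal E/S$-valued forms on $\mathcal V$. We must show that they vanish. By the definition of $\hat S$, we have $\epsilon(V)=0$ and $\epsilon_{s_1}(Z_1)=0$.

In Steps 1–4 all computations are modulo $t^m$. Identify $\hat V$ with $\hat S/\hat P$ by $\hat\omega$, and let $C_s\in\operatorname{End}\hat V$ correspond to $y_s$.

**Step 1: blocks.** By (3) and (4), $\hat\omega$ maps $V_D\oplus\mathbb C\partial_t$ into $G$, and $\mathcal V^c$ into $G_a$ for $c\ne a$. So for $Y\in\hat V$ the following are equivalent: the $V_a$-component of $Y$ vanishes; $\hat\omega Y\in G_a$; $\beta_a(\bar T,\hat\omega Y)=0$.

If $c$ is inactive, then $(*_m)$ and (4) give $\beta_c(\bar T,y_s)=0$. Thus $y_s$ takes values in $G_c$.

Let $a$ be active, and let $k_s\colon\mathcal V\to V_a$ be the $V_a$-component of $y_s$. By (4), the lowest coefficient $k$ of $k_s$ in $t$ makes $\beta_a(X,kY)$ symmetric. Such a $k$ is determined by its restriction to $\bar T$, so by Lemma 3 these $k$ form a line. Choose a linear form $\chi$ that is nonzero on this line. Then $\chi(k_s)=0$ defines a corank-one subbundle $\hat P_a\subset\hat P$, and $k_s=0$ for $s\in\hat P_a$. Thus $y_s$ takes values in $G_a$ for $s\in\hat P_a$.

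Each $C_s$ preserves $\hat\omega^{-1}(G_a)$, and the induced operators on the quotient are multiples of a single operator. Hence all commutators $[C_s,C_{s'}]$ take values in $G$.

**Step 2: the directions $P\oplus\bar T$.** We use the following consequence of $2$-thinness.

> **(R)** Suppose $v_s\in(\hat S\cap G)/\hat P$ satisfy $\phi(Y,v_s)=t^{m-1}\ell_s(Y)\eta$ for all $Y\in V$, where $s$ ranges over a subbundle of $\hat P$ of corank at most one. Then $\eta=0$ at $t=0$, and $v_s=0$.

Indeed, $S_0/P$ has no kernel, so $v_s$ is divisible by $t^{m-1}$. If $\eta\ne0$, the coefficients of $t^{m-1}$ span a subspace $B'$ with $\dim B'\ge3$ and $\dim\mathcal VB'=1$, contrary to (ii).

Let $X_0$ belong to $P\oplus\bar F$, or to $\bar T^a$ with $a$ active. Correct it by an element of $t\hat V$ to a field $X$ with $\hat\omega X\in\hat P$. The correction lies in $V_D\oplus\mathbb C\partial_t$ in the first case, and in $T^a\oplus\mathbb C\partial_t$ in the second. So $y_sX\in G$ for all $s$ in the first case, and for $s\in\hat P_a$ in the second.

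For $Y\in V$, (11) and (10) give
$$\phi(Y,y_sX)=\phi(X,\hat\omega C_sY)\equiv-t^{m-1}\ell_s(Y)\epsilon(X_0)\mod N_H .$$
By (R), $\epsilon(X_0)=0$, and in the first case $y_sX\in\hat P$ for all $s$. Now (10) gives $\phi(X,\hat S)\subset N_H$, and (11) becomes
$$\phi(Y,y_sX)\equiv t^{m-1}dt(Y)\,\epsilon_s(X_0)\mod N_H\qquad(Y\in\hat V).$$
In the first case this gives $\epsilon_s(X_0)=0$.

In the second case, let $W\in\hat V$ represent $y_sX$. Then $W\in T^a\oplus\mathbb C\partial_t$, and $dt(W)=O(t)$ because $\partial_{\bar T}P\subset T$. For $s'\in\hat P_a$ and $Y\in V$ we have $y_{s'}W\in G$ and
$$\phi(Y,y_{s'}W)=\phi(W,y_{s'}Y)=\phi(C_{s'}Y,y_sX)\equiv t^{m-1}\ell_{s'}(Y)\epsilon_s(X_0)\mod N_H .$$
By (R), again $\epsilon_s(X_0)=0$.

**Step 3: invariance.** Let $\mathcal S$ be the set of linear combinations, with function coefficients, of the $s_i$ and their derivatives. Let $X$ be the corrected field of some $X_0\in\bar F$. Since $dt(X)=O(t)$, it acts on functions modulo $t^m$. By Step 2 it preserves $\hat P$, and hence $\mathcal S$. By Step 1 and (4), it preserves $\mathcal S\cap G$.

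This has two consequences. First, $\mathcal S\cap G\subset G'$. As $\partial_t\Psi$ and $\partial_ts_i$ belong to $\mathcal S\cap G$, the second half of $(*_{m+1})$ follows. Second, fix $k<m$ and consider the coefficients of $t^k$ in the elements of $\mathcal S\cap G$ divisible by $t^k$. They form a $\partial_{\bar F}$-invariant family of sections of $S_0$, so they lie in $S_0^\sharp$.

**Step 4: the directions $V$.** Use the subscript $i$ for $s_i$, and put $\kappa_{ik}=[C_k,C_i]|_V$. By (10), $\phi$ is symmetric on $\hat V$. So (11) gives
$$\phi(X,\kappa_{ik}X)=t^{m-1}\big(\ell_k(X)\epsilon_i(X)-\ell_i(X)\epsilon_k(X)\big)\qquad(X\in V).\tag{12}$$
By Steps 1 and 3, the lowest coefficient of $\kappa_{ik}$ takes values in $S_0^\sharp/P$. This module has no nonzero syzygy, so $\kappa_{ik}$ is divisible by $t^{m-1}$. Apply Lemma 8 to the coefficients of $t^{m-1}$.

The system (9) says that $\kappa_{i1}Z_1=0$ and $\kappa_{12}Z_2=0$. This forces all $v_i$ to vanish. So $\epsilon_i=\ell_i\mu$ on $V$, and $\epsilon_1(Z_1)=0$ gives $\mu=0$.

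The induction is complete. By analyticity in $t$, the forms $\hat\omega$ and $y_s$ take values in $\hat S$ exactly.

**Step 5: isotropy.** Suppose that $\hat S$ is isotropic modulo $t^m$, and compute modulo $t^m$. For $X\in V$, the form $\vartheta_X(\zeta,\zeta')=\langle\partial_X\zeta,\zeta'\rangle$ is a skew tensor on $\hat S/\hat P=\hat V$. Both $\vartheta_X(Z,\cdot)$ and $\vartheta_X(C_sZ,\cdot)$ are symmetric in $X,Z\in V$.

The first symmetry gives $\vartheta_X(V,V)=0$. The second then shows that $\ell_s(Z)\vartheta_X(\partial_t,Y)$ is symmetric in $X,Z$ for $Y\in V$, where now $\ell_s=dt\circ C_s$. Two of the $\ell_s$ are independent, so $\vartheta_X=0$.

By (10) and (11), $\phi(\partial_t,\hat S)$ lies in the span of $\phi(V,\hat S)$. Hence $\partial_t\hat S\perp\hat S$ modulo $t^m$, and $\hat S$ is isotropic modulo $t^{m+1}$. So $\hat S$ is isotropic. Since $d\hat\omega=\sigma\perp\hat S$, Lemma 1 applies. ∎

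## 7. Proof of Theorem A

It suffices to show that every open set contains an open set on which $f$ extends. A maximal disjoint family of connected such sets then has dense union. So assume $r>p$, keep the assumptions and notation of Section 5, and seek a contradiction.

### 7.1. Two inequalities

Put $j=\dim\mathcal N/P$, $d=\dim P/\Delta$ and $q=p-2u-h$. The space $E=(S^\perp\cap\mathcal E)/S$ is nondegenerate of dimension $q$. Let $E_2=(T_2\cap\mathcal E)/S$, let $U$ be its radical, and let $w=\dim U$. Put
$$K=\{\nu\in S_0:\mathcal V\nu\subset U\},\qquad\varepsilon=2w-\dim K/\mathcal N .$$
By $2$-thinness, $\varepsilon\ge0$.

By (1), each $\nu\in S_0$ defines a cubic form $c_\nu(X,Y,Z)=\langle\partial_X\nu,\partial_YZ\rangle$ on $T$. It vanishes exactly when $\nu\in K$. So Macaulay's bound applies to every subspace of the module $(S_0/K,E_2/U)$.

The next lemma is a version of the pointwise estimate of [CCD, CD1].

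**Lemma 10.** $\dim S_0/K\le\dim E_2/U$.

*Proof.* Let $B=(S_0/K)_{>1}$. Then $\mathcal VB$ is isotropic, of dimension $e\le5$. We may assume $e>0$. Let $B'=\{\nu\in S_0/K:\mathcal V\nu\perp\mathcal VB\}$, and let $k$ be its codimension. Thinness modulo $B$ gives $\dim B'/B\le\dim E_2/U-2e$. So it suffices to show that $\dim B+k\le2e$.

Make $\mathcal VB$ a module by $X\eta=\langle\eta,X\cdot\rangle$. Its values span a space of dimension $k$, and (1) allows us to apply Lemma 2(b). Thus $k\le e-1$. Macaulay's bound gives $\dim B\le e+1$, unless $e=5$ and $\dim B=7$. In that case Macaulay's bound for the subspaces of $B$ shows that $B$ is $\frac54$-steep, and so $k\le3$. ∎

Lemmas 3 and 10 give $\dim S/\mathcal N\le p-2u-\varepsilon$. Since $r>p$, we have $u\ge1$, and Lemma 7(a) gives $j\le u-1$. From $r=d+\dim S/\mathcal N+j-u$ we obtain
$$d\ \ge\ 3u+1-j+\varepsilon\ \ge\ 2u+2+\varepsilon.\tag{13}$$

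Let $Z/P$ be the span of the values of all syzygies of $S_0^\sharp/P$. We claim that $Z\subset K$. For a syzygy $\kappa$ on $T$, the polynomial $c_{\kappa(X)}(Y,Y,Y)$ is killed by $\sum X_i\,\partial/\partial Y_i$. This is the raising operator of an action of $\mathfrak{sl}_2$, and the polynomial has negative weight $\deg\kappa-3$. So it vanishes, which proves the claim.

Define $A$ by $A/Z=(S_0^\sharp/Z)_{>1}$, and put $e_A=\dim\mathcal VA$. Since $\mathcal VZ\subset U$, Lemma 2(a) shows that $\mathcal VA$ is isotropic. For $X\in\mathcal Y$, (5) and Lemma 7(b) show that $\partial_X$ induces a derivation of $S_0^\sharp/P=S^\sharp/\mathcal B$ satisfying (2). It preserves $Z$ and $A$. In particular $Z$ is $\bar F$-invariant, and Lemma 7(c) gives $A\subset T$.

The module $S^\sharp/(A+\mathcal B)=S_0^\sharp/A$ is thin. Differentiation makes $P$ a module with values in this space. Its kernel lies in $\Delta$, because $A+\mathcal B\subset T$. Lemma 2(b) gives
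$$d\ \le\ \dim S_0^\sharp/A\ \le\ q-w-e_A.\tag{14}$$

If $h=0$, the first inequality is strict. Indeed, then $S_0^\sharp=S$, and $A\neq T$ since $d>u$. The form $\omega$ is closed, so we may adjoin to $P$ a generator that $X$ sends to $\omega X$. This generator acts nontrivially modulo $A$ and trivially modulo $T$. Lemma 2(b) then gives $d+1\le\dim S/A$.

In all cases, therefore,
$$2u+2+\varepsilon\ \le\ d\ \le\ 10-2u-w-e_A.\tag{15}$$
So $u=1$ or $u=2$.

### 7.2. The case $u=1$

Here $\mathcal N=P$ and $d\ge4$. We verify the remaining hypotheses of Proposition 9.

**There are no syzygies.** Let $e=\dim\mathcal VZ$. By (15), $2e\le w+e_A\le4-\varepsilon$.

If $e=1$, then $\dim Z/P\ge2$, and $Z$ is $\frac32$-steep. If $e=2$, then $w=2$ and $\dim K/P=4$, so $2$-thinness implies that $K$ is $\frac32$-steep. In either case (7) gives $dZ\subset T_1$. Lemma 6(a) then gives $dZ\subset S$, a contradiction. So $e=0$ and $Z=P$.

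**The restrictions $\ell_s|_D$ span at least two dimensions.** Suppose not. Then the $\ell_s$ that vanish on $D$ span at least $d-1\ge3$ dimensions. So $h\ge d-1$ and $q\le6$, and (14) gives $w+e_A\le2$.

By Macaulay's bound, the steep module $A$ has zero image in $S_0/K$. Thus $e_A\le w$, and so $e_A\le1$. If $e_A=1$, then $A/P$ would have a nonzero linear syzygy. Hence $A=P$, and $S_0^\sharp/P$ is thin.

Work at a point. Put $\hat F=(F+S_0)/P$, in which $F/P=\ker\ell$ is a hyperplane. For $X\in F$ put $\alpha(X,\zeta)=\partial_X\zeta \bmod S$ and $C_sX=\partial_Xs\in S_0^\sharp/P$. Extend $\alpha$ to a symmetric form on $\hat F$, and extend the $C_s$ to maps $\hat F\to S_0^\sharp/P$, linearly in $s$. Then
$$\alpha(X,C_sY)-\alpha(Y,C_sX)=(\ell\wedge\epsilon_s)(X,Y)$$
for some forms $\epsilon_s$. As in (12), Lemma 8 applies. Replace $C_i$ by $C_i+\ell\otimes v_i$ and $\alpha$ by $\alpha-\ell^2\mu$. The $C_s$ are now $\alpha$-symmetric, and their commutators vanish on $F/P$.

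An $\alpha$-symmetric or $\alpha$-skew map $\hat F\to S_0^\sharp/P$ that vanishes on $F/P$ is zero, because $S_0^\sharp/P$ has no kernel. So the $C_s$ commute. Let $\mathfrak A$ be the algebra they generate, without adjoining a unit. By Lemma 2(b), $\mathfrak A$ is a thin module under $(X,C)\mapsto CX$.

We next show that $\mathfrak A$ is symmetric for each form $g(\zeta,\zeta')=\langle\alpha(X,\zeta),\alpha(Y,\zeta')\rangle$ with $X,Y\in F$. Let $C,C'\in\{1\}\cup\{C_s\}$ and $X',Y'\in F$. By (1), $g(CX',C'Y')$ is symmetric in $X,Y,X',Y'$. So $C_s$ is $g$-symmetric on $F/P$. Choose $s'$ and $Y'$ with $\ell_s(Y')=0\ne\ell_{s'}(Y')$, and put $\lambda=C_{s'}Y'$. Then
$$g(C_sX',\lambda)=g(C_{s'}X',C_sY')=g(X',C_s\lambda),$$
which proves symmetry on $\hat F$.

Let $L=\{v\in\mathfrak A\hat F:\mathfrak Av=0\}$. By this symmetry, $\mathcal VL\perp\mathcal V(\mathfrak A\hat F)$ in $E$. Consider the ideals
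$$\mathfrak S=\{C:C\mathfrak A=0\},\qquad\mathfrak J=\{C:\ell C=0\},\qquad\mathfrak I=\{C:C\mathfrak A\subset\mathfrak J\}.$$
Since $\dim\mathfrak A/\mathfrak J\ge4$, thinness gives
$$\dim\mathfrak S\le\dim L\le6-\dim\mathfrak A\le2-\dim\mathfrak J.\tag{16}$$

If $\ell_s|_D=0$, then $\ell C_s=\chi(s)\ell$ on $S_0/P$ for some scalar $\chi(s)$. So $\ell C_sC=\chi(s)\ell C$ for all $C\in\mathfrak A$. For two such $s,s'$, commutativity gives $\chi(s)\ell_{s'}=\chi(s')\ell_s$. Hence $\chi=0$, these $C_s$ lie in $\mathfrak I$, and $\dim\ell\mathfrak I\ge3$.

Write $\mathfrak A=\mathfrak A_1\times\mathfrak A_0$, with $\mathfrak A_1$ unital or zero and $\mathfrak A_0$ nilpotent. Since $\mathfrak I\cap\mathfrak A_1\subset\mathfrak J$, the ideal $\mathfrak I_0=\mathfrak I\cap\mathfrak A_0$ has dimension at least $3$. By (16), $\mathfrak I_0\mathfrak A$ is nonzero. It is an ideal of $\mathfrak A_0$ contained in $\mathfrak J$, so $\mathfrak J\cap\mathfrak S\ne0$.

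Now (16) forces $\mathfrak J=\mathfrak S$ and $L=\mathfrak J\hat F$ to be lines. In particular $\ell(L)=0$, and $\ker\mathfrak J$ is a hyperplane. For $Y\in\ker\mathfrak J$ and $C\in\mathfrak I$ we have $CY\in L$, so $\ell CY=0$. Thus $\dim\ell\mathfrak I\le1$, a contradiction.

Proposition 9 now gives an extension, which excludes $u=1$.

### 7.3. The case $u=2$

By (13)–(15), this case requires
$$p=11,\qquad d=6,\qquad j=1,\qquad e_A=0,\qquad h\le1 .$$
In particular, Theorem A is already proved for $p\le10$.

Since $\mathcal N\ne P$, Lemma 7(b) shows that $\mathcal N$ is not $\bar F$-invariant. So $h=1$, and the unique block is active for $\mathcal N$ but not for $P$. Write $z$ for its linear form. Then $F=T$ and $S^\sharp=S_0^\sharp$. The module $S^\sharp/P$ is thin, has no nonzero syzygy, and has dimension $6$. Therefore $S_0=S^\sharp+\mathcal N$.

Suppose first that $z|_D=0$. Then $D\subset S^\sharp$, so $S'=T+S^\sharp$ is tame of rank $n+1$, with $S'\cap G=S^\sharp$ and $\mathcal N(S')=P$. It satisfies the hypotheses of Proposition 9, since $d=6$ and $\dim T/D=1$. So we may assume $z|_D\ne0$.

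Choose a section $W=\partial_X\nu\notin G$ with $\nu\in\mathcal N$ and $X\in\bar T$. By (5), $\nabla W\subset S$.

*Claim: if $\zeta$ is a section of $S$ with $\nabla_D\zeta\subset S$, then $\nabla\zeta\subset S$.*

Since $S=S^\sharp+\mathcal N+\mathbb CW$, a counterexample would give a nonzero $\zeta\in S^\sharp/P$ killed by the hyperplane $D\oplus\bar T=\ker\theta$. Let $B$ be the span of all iterated $\bar T$-derivatives of $\zeta$, with a basis $\zeta_1,\dots,\zeta_k$ of such derivatives in order of increasing degree. By (2), $Y\zeta_i\in\sum_{l<i}\mathcal V\zeta_l$ for $Y\in\ker\theta$.

By thinness, $\dim\mathcal VB=k$, and the determinant of $Y\colon B\to\mathcal VB$ is a nonzero multiple of $\theta(Y)^k$. By (2), Lie derivatives along $\bar T$ preserve this determinant up to scale. So $[\bar T,\ker\theta]\subset\ker\theta$, which says that $z|_D=0$. This contradiction proves the claim.

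Let $\xi$ be a real unit section of $N_H$, and let $\Xi$ be the span of its derivatives. Both are constant along $\ker\sigma$. For $X\in\bar T$ we have $R(X,Y)W\equiv-\nabla_Y\nabla_XW \bmod S$, and the left side vanishes for $Y\in D$. By the claim, $R(X,Y)W\in S$ for all $Y$.

Put $\eta=R(X,Y)W$ with $X\in\bar T\setminus\bar D$ and $Y\in T\setminus D$. The Gauss equation gives $\Xi=\operatorname{span}(\eta,\partial_X\xi)$, and $\langle\partial_X\xi,W\rangle\ne0$. So $\Xi\cap S^\perp=\mathbb C\eta$.

**If $\eta=0$,** then $d\xi$ has rank one. Let $C$ be a real complement of $\mathcal V\cap G$ in $G$. Near the zero section, $(x,\zeta)\mapsto f(x)+\zeta$, for real $\zeta\in C$, is a hypersurface with unit normal $\xi$. Its Gauss map has rank one, so it is flat. Thus locally $f=\iota\circ g$, where $\iota$ is an isometric immersion of an open subset of $\mathbb R^{N-1}$, and $g$ has codimension $10$ and rank at least $r-1>10$. So $g$ extends, and therefore $f$ does.

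**If $\eta\ne0$,** then $\Xi=\operatorname{span}(\eta,\bar\eta)$, and $\nabla_D\eta\subset\Xi\cap S^\perp=\mathbb C\eta$. By (6), the span of the $\nabla$-derivatives of $\eta$ up to any given order is $\nabla_D$-invariant. By the claim and induction, all these derivatives lie in $S$. They span a $\nabla$-parallel bundle $L\subset S$.

Then $L\oplus\bar L\oplus\mathbb C\xi$ is a constant subspace, invariant under conjugation. Split $\omega=\omega_1+\omega_2$ along it and its orthogonal complement. Since $S\perp L\oplus\mathbb C\xi$, the form $\omega_1$ takes values in $L$, and $\omega_2$ takes values in $S$.

Suppose that $\omega_1T\subset T$. Then $D=(\omega_1T\cap G)\oplus\omega_2T$. The first summand lies in $P$, and the second lies in a constant subspace of $G$. So $z|_D=0$, contrary to assumption.

Hence $\omega_1T\not\subset T$. The $(1,0)$-form $\omega_1(x)+\omega_2(y)$ on $M\times M$ is then injective on some $(n+1)$-dimensional complex submanifold containing a piece of the diagonal. Lemma 1 gives an extension.

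This final contradiction proves Theorem A. ∎

## 8. Higher codimension

### Proof of Theorem B

Let $W$ be the space of polynomials of degree at most $3$ on $\mathbb C^k$, modulo constants. Identify $W^*\oplus W$, with its natural symmetric form, with the standard $\mathbb C^N$. For $x\in\mathbb C^k$ and a cubic form $y$, put
$$\Gamma(x,y)=\big(\mathrm{ev}_x-\mathrm{ev}_0,\ y(\cdot-x)\big),\qquad f=\Gamma+\bar\Gamma .$$
Here $n=k+\binom{k+2}3$ and $p=N-2n=k(k+1)$.

At a given point, let $W_i$ consist of the forms of degree $i$ in $\cdot-x$, and let $W_i^*$ consist of the derivatives of order $i$ at $x$. The $y$-derivatives of $\Gamma$ span $W_3$, and
$$\partial_{x_i}\Gamma=(\partial_i,-\partial_iy)\in W_1^*\oplus W_2 .$$
So $d\Gamma$ is isotropic. By the proof of Lemma 1, $f$ is a minimal real Kähler submanifold. It is complete, because $\Gamma$ is a proper embedding and $|df|^2=2|d\Gamma|^2$.

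The mixed second derivatives of $\Gamma$ span $W_2$, and the $\partial_{x_i}\partial_{x_j}\Gamma$ project onto $W_2^*$. Hence $T_2=T^\perp$. The mixed derivatives also show that $\Delta=0$, so $r=n$. The $(1,0)$-tangent space of any Kähler extension is orthogonal to $T_2$ along $M$, so it would lie in $T$. Thus $f$ is non-extendable.

For $k=3$ we get $p=12$ and $r=13$. The second fundamental form then corresponds to Stanley's Gorenstein algebra with Hilbert function $(1,13,12,13,1)$ [St]. Taking the product with a catenoid raises $p$ and $r$ by one and preserves the property $T_2=T^\perp$. ∎

**The question of [CCD].** That paper proves that $f$ is holomorphic if $p\le11$ and the following holds for $1\le s\le p$: the component of the second fundamental form in any real $s$-dimensional normal subspace has complex nullity of complex dimension less than $n-s$. It asks whether $p\le 11$ is needed.

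Our example with $k=3$ is not holomorphic, but it satisfies the nullity hypothesis. Indeed, the complexification of such a normal subspace is nondegenerate, so it meets the isotropic space $W_2$ in dimension at most $s/2$. Its image in $W_2^*$ therefore has dimension $m\ge s/2$. The nullity consists of the cubics whose partials are annihilated by this image. By Macaulay's bound, its dimension is at most $(6-m)^{\langle2\rangle}<13-2m\le n-s$.

### Proof of Theorem C

The examples above have rank at least $\binom{k+2}3$ in every codimension $p\ge k(k+1)$. It remains to show that a minimal non-extendable $f$ satisfies
$$r\le\lfloor p/2\rfloor^{\langle2\rangle}+2p .$$
We may work on an open set where $r$ is maximal.

Regard $T$ as a module with values in $T^\perp/T$. Put
$$B=T_{>1},\qquad K=\{\nu\in B:d\nu\perp T_2\},\qquad P=K_{>1}.$$
By Lemma 2(a), $e=\dim\mathcal VB\le p/2$. Thinness gives $\dim T/B\le p-e$ and $\dim K/P\le e$. Macaulay's bound for the cubics $c_\nu$ gives $\dim B/K\le e^{\langle2\rangle}$. So it suffices to show that $\dim P/\Delta\le p$.

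By (2), all these bundles are holomorphic, and so is $S=T+dP\subset T_2\cap T_2^\perp$. For $s,s'\in P$,
$$\langle\partial_X\partial_Ys,\partial_Zs'\rangle=-\langle\partial_Ys,\partial_X\partial_Zs'\rangle$$
is symmetric in $X,Y,Z$. By Lemma 2(a) it vanishes, so $dS\perp S$.

Write $\phi_X\lambda=\partial_X\lambda \bmod S$. Choose a holomorphic field $X$ for which $\phi_X$ has maximal rank both on $S$ and on $T$. We use Moore's lemma [DT, Prop. 4.6]: *if $X$ has maximal rank on a module $B'$ and $Xs=0$, then $\mathcal Vs\subset XB'$.* The use of such generic kernels to build ruled extensions follows Florit and Guimarães [FG].

Let $\lambda$ be a holomorphic section of $\ker\phi_X$. Then $\mathcal V\lambda$ lies in $\phi_XS$ by Moore's lemma, and is orthogonal to $\phi_XS$ by (1). So it is isotropic. If $\lambda\notin T$, Lemma 1 would apply to $\omega+d(t\lambda)$. Hence $\ker\phi_X\subset T$.

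The map $s\mapsto\phi_X\partial_Xs$ on $P$ is tensorial and has rank at most $p$. If $s$ is in its kernel, then $\partial_Xs\in T\cap\ker\phi_X$. Moore's lemma for $T$ gives
$$\phi_X\partial_Ys=\phi_Y\partial_Xs\in\phi_XT .$$
So $\partial_Ys\in T+\ker\phi_X=T$ for all $Y$, that is, $s\in\Delta$. Therefore $\dim P/\Delta\le p$. ∎
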